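\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{frontmatter}
\title{Noise Restores Well-Posedness of First Order Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study first order systems of PDEs in which the unknowns are divided into groups and each group is transported by its own Brownian motion. Only the diagonal blocks of the coefficients are required to be symmetric; for groups of size one this is no restriction. We prove that quasilinear systems of this kind are locally well posed in $H^s$, $s>d/2+1$, even if the deterministic system is not hyperbolic. Linear systems are well posed for coefficients in the Ladyzhenskaya--Prodi--Serrin class, with an arbitrarily small loss of derivatives which in general cannot be avoided. In place of characteristics, the proofs use the degenerate parabolic equation satisfied by $u(x)\otimes u(y)$.
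\end{abstract}

\begin{keyword}
regularization by noise \sep first order systems \sep Hadamard instability \sep integrable coefficients
\MSC[2020] 60H50 \sep 60H15 \sep 35F55 \sep 35R25
\end{keyword}
\end{frontmatter}

\section{Introduction}

Consider, on the torus $\T^d=\R^d/2\pi\Z^d$, the system with Stratonovich transport noise
\begin{equation}\label{sys}
\frac{\partial u}{\partial t}+\sum_{j=1}^dA_j\partial_ju+\sigma\sum_{\alpha=1}^n\nabla(\pi_\alpha u)\circ\frac{\dd W^\alpha}{\dd t}=F,\qquad u|_{t=0}=u_0 .
\end{equation}
The unknown takes values in $\R^m$ and the $A_j$ are real $m\times m$ matrices. The $m$ coordinates are divided into $n$ groups, and $\pi_\alpha$ is the projection on the group $\alpha$. The processes $W^1,\dots,W^n$ are independent $d$-dimensional Brownian motions on a filtered probability space satisfying the usual conditions, and $u_0$ is deterministic.

When $\sigma=0$ there are two classical obstructions to well-posedness in Sobolev spaces. The first is lack of hyperbolicity, as in Hadamard's example
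\begin{equation}\label{CR}
\partial_tv=\partial_xz,\qquad \partial_tz=-\partial_xv ,
\end{equation}
whose mode of frequency $\xi$ grows like $e^{|\xi|t}$. Real characteristic speeds are necessary in the linear case \cite{Lax,Miz}. In the quasilinear case a nonreal speed rules out even H\"older dependence on the data \cite{Met,LNT}. The second obstruction is lack of regularity of the coefficients: H\"older continuity is not enough, either for the wave equation \cite{CDS} or for scalar transport.

For scalar transport, noise removes the second obstruction \cite{FGP,FF}. Whether transport noise restores well-posedness for general coupled systems, which have no flow of characteristics, has to our knowledge remained open. Here we show that it removes both obstructions. Our structural assumption is
\begin{equation}\label{S}
\pi_\alpha A_j\pi_\alpha\ \text{ is symmetric for all }\alpha=1,\dots,n\text{ and }j=1,\dots,d. \tag{S}
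\end{equation}
For $n=1$ this describes symmetric hyperbolic systems. For $n=m$ it holds for \emph{every} real system. We prove the following results, where $\|\cdot\|$ is the $L^2$ norm.

\begin{theorem}\label{thmA}
Let $\sigma\ne0$, let $A_j$ and $F$ be smooth functions of $u\in\R^m$, and assume \eqref{S}. If $s>d/2+1$ and $u_0\in H^s$, then \eqref{sys} has a unique maximal solution $u\in C([0,\tau^*);H^s)$. Almost surely $\tau^*>0$, and $\|u(t)\|_{W^{1,\infty}}$ is unbounded on $[0,\tau^*)$ if $\tau^*<\infty$.

Let $u'$ be the solution with datum $u_0'\in H^s$, and let $\tau$ be the first time at which $u$ or $u'$ has $W^{1,\infty}$ norm at least $R$. Then, with $C$ independent of the data,
\begin{equation}\label{estA}
\E\sup_{t\le\tau\wedge T}\|u\|_{H^s}^2\le C\big(1+\|u_0\|_{H^s}^2\big),\qquad
\E\sup_{t\le\tau\wedge T}\|u-u'\|^2\le C\|u_0-u_0'\|^2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thmB}
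Let $\sigma\neq0$ and $F=-A_0u$. Let $A_0,\dots,A_d$ be deterministic functions of $(t,x)$ in $L^q_p:=L^q(0,T;L^p(\T^d))$, where
\begin{equation}\label{pq}
p\ge2,\qquad q<\infty,\qquad \frac dp+\frac2q\le1 ,
\end{equation}
and assume \eqref{S}. If $u_0\in H^1$, then \eqref{sys} has a unique weakly differentiable solution, and
\begin{equation}\label{estB}
\sup_{t\le T}\E\|u(t)\|_{H^s}^2\le C_s\|u_0\|_{H^1}^2\qquad\text{for every }s<1 .
\end{equation}
The constant depends on the coefficients only through their $L^q_p$ norms. If a sequence of such coefficients converges in $L^q_p$, the solutions converge in the norm on the left of \eqref{estB}.
\end{theorem}

The notions of solution are specified in Section \ref{sec:ex}. Theorem \ref{thmA} has the same regularity threshold as Kato's theorem for symmetric hyperbolic systems \cite{Kato}. In Theorem \ref{thmB} the loss of derivatives is real: we show in Section \ref{sec:loss} that for bounded coefficients the best constant $C_s$ satisfies $\log C_s\asymp(1-s)^{-1}$ as $s\uparrow1$, already for $d=3$, $m=4$, $n=1$.

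An example for Theorem \ref{thmA} is the two-layer shallow water model \cite{Ovs},
\[
\partial_th_\alpha+\operatorname{div}(h_\alpha v_\alpha)=0,\qquad
\partial_tv_\alpha+v_\alpha\cdot\nabla v_\alpha+g\nabla(h_\alpha+r_\alpha h_{3-\alpha})=0,\qquad\alpha=1,2,
\]
where $r_1=1$ and $r_2>0$ is the density ratio. If $gh_1=gh_2=1$ and $v_1=-v_2$ is a unit vector, four of the characteristic speeds in that direction solve $c^2(c^2-4)=r_2$. Two of them are imaginary, which is the Kelvin--Helmholtz instability. In the variables $(2\sqrt{gh_\alpha},v_\alpha)$, condition \eqref{S} holds with one group per layer. Hence, if each layer has its own noise, the model is locally well posed for every shear and every $\sigma\ne0$. An example for Theorem \ref{thmB} is the wave system $\partial_tv=\operatorname{div}z$, $\partial_tz=a(t,x)\nabla v$, with the two groups $v$ and $z$ and any bounded measurable matrix $a$.

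The mechanism can be seen in \eqref{CR}. Give $v$ and $z$ independent noises, fix a frequency $\xi$, and set $e=\E(|\hat v|^2+|\hat z|^2)$ and $c=\operatorname{Im}\E[\hat v\bar{\hat z}]$. Then
\[
e'=4\xi c,\qquad c'=\xi e-\sigma^2\xi^2c ,
\]
and the growth rate is at most $4/\sigma^2$ for all $\xi$. The instability needs a correlation between the components, and the noise destroys it at a rate of order $\xi^2$.

To turn this into a proof we use two ideas from the work of Fedrizzi and Flandoli \cite{FF} on the scalar equation. The first, going back to Zvonkin \cite{Zv}, is to cancel the dangerous term by adding the solution of a resolvent equation with a large parameter $\lambda$, at the price of a martingale. They apply it to the characteristics. We apply it to the energy, with the resolvent acting on $u(x)\otimes u(y)$, and obtain Theorem \ref{thmA}. The second is to estimate $\E[u^2]$ through the parabolic equation it satisfies. For systems this equation is not closed, but the equation for the covariance $\E[u(x)\otimes u(y)]$ is. Estimates for it in Schatten norms give Theorem \ref{thmB}. The corrected energy is related to normal forms \cite{Sh}, and the Schatten estimate uses a matrix Stroock--Varopoulos inequality known from quantum Markov semigroups \cite{OZ}.

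The linear theory of \cite{FGP,FF} has been extended to the critical case of \eqref{pq} in \cite{BFGM} and to vector advection in \cite{FMN}; in these equations all components move with one velocity. For nonlinear equations, a single spatially constant noise is removed by a translation \cite{FGP}. Positive results are known for scalar conservation laws with irregular flux \cite{GM}, and for fluid equations with spatially dependent noise \cite{FL,CoM}. Stochastic quasilinear systems that are already symmetric hyperbolic are treated in \cite{Kim}. The closest results on Hadamard ill-posedness that we know are \cite{BL}, where a Stratonovich noise makes a particular linear weakly hyperbolic operator well posed in $C^\infty$, and \cite{HLL}, where random diffusion gives well-posedness of the inviscid primitive equations in Gevrey classes. The computation above is a high frequency version of stabilization by noise \cite{ACW}, and a gain of derivatives from random phases also appears in \cite{CG}.

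The noise in \eqref{sys} is not a viscosity. By itself it translates each group and preserves every Sobolev norm. Shocks still form in the Burgers equation, so Theorem \ref{thmA} must be local in time. Some condition on the diagonal blocks is also needed, since for $n=1$ the system \eqref{CR} stays ill posed. We do not know whether the loss in Theorem \ref{thmB} is necessary when $n=m$.

Section \ref{sec:est} contains the a priori estimates, the main ones being Lemmas \ref{lem:energy} and \ref{lem:schatten}. Existence is proved in Section \ref{sec:ex}, and uniqueness and stability in Section \ref{sec:un}. The first Appendix lists the results from analysis that we quote. The second one treats the loss of derivatives.

\section{A Priori Estimates}\label{sec:est}

We write $\la\cdot,\cdot\ra$ for the $L^2$ product, $\Lambda=(1-\Delta)^{1/2}$, and $\Pi_N$ for the projection on frequencies $|\xi|\le N$. We fix an orthonormal basis $(\varphi_a)$ of $L^2(\T^d;\R^m)$ made of sines and cosines times coordinate vectors, and call $\xi_a$ the frequency of $\varphi_a$.

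For $\nu=(\alpha,k)$ let $X_\nu=\pi_\alpha\partial_k$, and let $W^\nu$ be the $k$-th component of $W^\alpha$. The $X_\nu$ are skew-adjoint and $\sum_\nu X_\nu^2=\Delta$. We abbreviate the It\^o form of the noise by
\[
\dd_\sigma u:=\dd u+\sigma\sum_\nu X_\nu u\,\dd W^\nu-\frac{\sigma^2}2\Delta u\,\dd t .
\]
Finally $A_j=S_j+B_j$, with $S_j$ symmetric and $B_j$ antisymmetric. Condition \eqref{S} says that $B_j^{il}=0$ whenever $i$ and $l$ are in the same group.

\begin{lemma}\label{lem:energy}
Let $\tau\le T$ be a stopping time and let $\Pi$ be the identity or one of the $\Pi_N$. Let $A_j(t,x)$ be adapted coefficients satisfying \eqref{S}. Assume that on $[0,\tau)$ each of their entries $a$ satisfies, in distributions,
\begin{equation}\label{coef}
\dd a=(\operatorname{div}b+c)\,\dd t+\sum_\nu h_\nu\,\dd W^\nu,\qquad
\|a\|_{W^{1,\infty}},\ \|b\|_\infty,\ \|c\|_\infty,\ \|h_\nu\|_\infty\le K .
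\end{equation}
Let $w=\Pi w$ be adapted and weakly continuous in $L^2$, with $w(0)$ deterministic. Suppose that on $[0,\tau]$
\[
\dd_\sigma w+\Pi\sum_jA_j\partial_jw\,\dd t=f\,\dd t ,
\]
where $f$ is progressively measurable with paths in $L^2(0,\tau;L^2)$. Then $w$ is strongly continuous in $L^2$, and
\begin{equation}\label{L2}
\E\sup_{t\le\tau}\|w\|^2\le C\Big(\|w(0)\|^2+\E\int_0^\tau\|f\|^2\,\dd t\Big)
\end{equation}
with $C=C(d,m,\sigma,K,T)$. If $\|f\|\le K\|w\|+\kappa$ for a constant $\kappa$, the right hand side may be replaced by $C(\|w(0)\|^2+\kappa^2)$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (the resolvent). For $\lambda\ge1$ and scalar trigonometric polynomials $v,z$, define
\[
Z_j(v,z)(x)=\Big[\Big(\lambda-\frac{\sigma^2}2(\Delta_x+\Delta_y)\Big)^{-1}v(x)\,\partial_jz(y)\Big]_{y=x}.
\]
By definition,
\begin{equation}\label{res}
\frac{\sigma^2}2\big(Z_j(\Delta v,z)+Z_j(v,\Delta z)\big)=\lambda Z_j(v,z)-v\,\partial_jz .
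\end{equation}
The bilinear symbol of $Z_j$ is $i\eta_j/(\lambda+\frac{\sigma^2}2(|\xi|^2+|\eta|^2))$. Its products with $\sqrt\lambda$, $\xi_k$ and $\eta_k$ are dilates of fixed symbols satisfying the hypothesis of Lemma \ref{tech}(i). Hence, with $C$ independent of $\lambda$,
\begin{equation}\label{Zb}
\sqrt\lambda\,\|Z_j(v,z)\|_{L^1}+\|Z_j(\partial_kv,z)\|_{L^1}+\|Z_j(v,\partial_kz)\|_{L^1}\le C\|v\|\,\|z\| .
\end{equation}
By the Leibniz rule, $\|\nabla Z_j(v,z)\|_{L^1}\le C\|v\|\|z\|$. Writing $v=\Lambda^{-2}v-\sum_k\partial_k(\partial_k\Lambda^{-2}v)$, we also get $\|Z_j(v,z)\|_{L^1}\le C\|v\|_{H^{-1}}\|z\|$. The same holds with the roles of $v$ and $z$ exchanged.

\textbf{Step 2} (the corrected energy). Assume for now that $w$ takes values in the trigonometric polynomials of some fixed degree. Let $g=f-\Pi\sum_jA_j\partial_jw$. Since $A_j$ is Lipschitz, $\|g\|_{H^{-1}}\le\|f\|+C\|w\|$. The noise does not change the $L^2$ norm, and $2\la S_j\partial_jw,w\ra=-\la(\partial_jS_j)w,w\ra$. Therefore
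\[
\dd\|w\|^2=2\la g,w\ra\,\dd t=\big(-2I+O(\|w\|^2+\|f\|^2)\big)\dd t,\qquad
I=\sum_{j,i,l}\int B_j^{il}\,w^i\partial_jw^l\,\dd x .
\]
The term $I$ loses one derivative.

Only indices $i,l$ in different groups, say $\alpha\neq\beta$, contribute to $I$. For these, $w^i$ and $w^l$ have zero cross variation. By It\^o's formula and \eqref{res}, the field $Z=Z_j(w^i,w^l)$ satisfies
\begin{align*}
\dd Z={}&\big(\lambda Z-w^i\partial_jw^l+Z_j(g^i,w^l)+Z_j(w^i,g^l)\big)\dd t\\
&-\sigma\sum_k\big(Z_j(\partial_kw^i,w^l)\,\dd W^{\alpha,k}+Z_j(w^i,\partial_kw^l)\,\dd W^{\beta,k}\big).
\end{align*}
By Step 1, the two terms containing $g$ are $O(\|w\|^2+\|f\|^2)$ in $L^1$. The fields $Z$, $\nabla Z$ and the coefficients of the Brownian differentials are $O(\|w\|^2)$ in $L^1$.

The entry $a=B_j^{il}$ satisfies \eqref{coef}. We apply the product rule to $\int aZ\,\dd x$, which is a finite sum over Fourier modes. The term coming from $\dd a$ is
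\[
\int(cZ-b\cdot\nabla Z)\,\dd x\,\dd t+\sum_\nu\int h_\nu Z\,\dd x\,\dd W^\nu .
\]
The cross variation pairs the bounded functions $h_\nu$ with the coefficients of $\dd W^\nu$ in $\dd Z$. All these contributions are $O(\|w\|^2)$.

Now set
\[
\cE=\|w\|^2-2\sum_{j,i,l}\int B^{il}_j\,Z_j(w^i,w^l)\,\dd x .
\]
By \eqref{Zb} we can fix $\lambda$, depending only on $d,m,\sigma,K$, so that $\frac12\|w\|^2\le\cE\le\frac32\|w\|^2$. The terms $I$ cancel in $\dd\cE$, and we are left with
\[
\dd\cE\le C(\cE+\|f\|^2)\,\dd t+\sum_\nu H_\nu\,\dd W^\nu,\qquad|H_\nu|\le C\cE .
\]
Stop when $\cE$ reaches a given level. By the Burkholder--Davis--Gundy inequality, the martingale contributes to $\E\sup\cE$ at most $\frac12\E\sup\cE+C\,\E\int\cE\,\dd t$. Gronwall's lemma and monotone convergence give \eqref{L2}.

\textbf{Step 3} (general $w$). By stopping, we may assume that $\int_0^\tau(\|w\|^2+\|f\|^2)\dd t$ is bounded. Let $J_\varepsilon$ be the mollifier of Lemma \ref{tech}(iii). Step 2 applies to $J_\varepsilon w$, with source
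\[
f_\varepsilon=J_\varepsilon f+\Pi\sum_j[A_j,J_\varepsilon]\partial_jw ,
\]
and $f_\varepsilon\to f$ in $L^2(\Omega\times[0,\tau];L^2)$. It also applies to the differences $J_\varepsilon w-J_{\varepsilon'}w$. So $J_\varepsilon w$ converges in $L^2(\Omega;C([0,\tau];L^2))$, which proves continuity and \eqref{L2}. The last assertion follows from \eqref{L2} with $\tau\wedge t$ in place of $\tau$ and Gronwall's lemma.
\end{proof}

We apply this to the setting of Theorem \ref{thmA}. Put $\cN(u)=F(u)-\sum_jA_j(u)\partial_ju$ and fix $s'\in(d/2+1,s)$.

\begin{lemma}\label{lem:nl}
Let $u=\Pi u$ be an adapted solution of $\dd_\sigma u=\Pi\cN(u)\,\dd t$ on $[0,\tau]$, $\tau\le T$, with deterministic datum. Assume that its paths are bounded in $H^s$ and continuous in $H^{s'}$, and that $\|u\|_{W^{1,\infty}}+\|\Pi\cN(u)\|_\infty\le R$ on $[0,\tau)$. Then $u$ is continuous in $H^s$ and
\begin{equation}\label{Hs}
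\E\sup_{t\le\tau}\|u\|^2_{H^s}\le C\big(1+\|u(0)\|^2_{H^s}\big).
\end{equation}
Let $u'$ satisfy the same assumptions for a projection $\Pi'\le\Pi$. If $\|(\Pi-\Pi')\cN(u')\|\le\kappa$ on $[0,\tau)$, then
\begin{equation}\label{diff}
\E\sup_{t\le\tau}\|u-u'\|^2\le C\big(\|u(0)-u'(0)\|^2+\kappa^2\big).
\end{equation}
The constants depend on $R$ and $T$, but not on $\Pi$, $\Pi'$ or the data.
\end{lemma}

\begin{proof}
For a smooth function $a:\R^m\to\R$, It\^o's formula gives \eqref{coef} for $a(u)$, with
\begin{gather*}
b=\frac{\sigma^2}2a'(u)\nabla u,\qquad h_\nu=-\sigma a'(u)X_\nu u,\\
c=a'(u)\Pi\cN(u)+\frac{\sigma^2}2\Big(\sum_\nu a''(u)(X_\nu u,X_\nu u)-\sum_ka''(u)(\partial_ku,\partial_ku)\Big).
\end{gather*}
To justify this, apply the formula to $J_\varepsilon u$, test against a smooth function, and use that $J_\varepsilon u\to u$ in $C^1$. Thus the coefficients $A_j(u)$ satisfy the assumptions of Lemma \ref{lem:energy}, with $K$ depending on $R$.

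The field $w=\Lambda^su$ solves the equation of that lemma with
\[
f=\Pi\Big(\Lambda^sF(u)-\sum_j[\Lambda^s,A_j(u)]\partial_ju\Big).
\]
Lemma \ref{tech}(ii) gives $\|f\|\le C(1+\|w\|)$, whence continuity and \eqref{Hs}. The field $w=u-u'$ solves it with
\[
f=\Pi\Big(F(u)-F(u')-\sum_j\big(A_j(u)-A_j(u')\big)\partial_ju'\Big)+(\Pi-\Pi')\cN(u') .
\]
Here $\|f\|\le C\|w\|+\kappa$, whence \eqref{diff}.
\end{proof}

We turn to the setting of Theorem \ref{thmB}. Write $\partial_0$ for the identity, $\cL=\sum_{j=0}^dA_j\partial_j$, and $|A|=\sum_{j=0}^d|A_j|$.

We identify a Hilbert--Schmidt operator $G$ with its matrix kernel $G(x,y)$. The coefficients and $\cL$ act on kernels from the left, in the variable $x$. Let $G^{\alpha\beta}=\pi_\alpha G\pi_\beta$ and $\delta=\nabla_x+\nabla_y$. For $\nu=(\alpha,k)$ the commutator $[X_\nu,G]$ has kernel $\pi_\alpha\partial_{x_k}G+\partial_{y_k}G\,\pi_\alpha$. Hence
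\[
\cD(G):=\sum_\nu\|[X_\nu,G]\|^2=\sum_\alpha\|\delta G^{\alpha\alpha}\|^2+\sum_{\alpha\ne\beta}\|\nabla_{x,y}G^{\alpha\beta}\|^2\ge\frac12\|\delta G\|^2 .
\]
This is the dissipation produced by the noise. On the diagonal blocks it acts in only half of the directions, but this is enough.

\begin{lemma}\label{lem:form}
For $G\in H^1(\T^d\times\T^d)$ let $\Phi(G)=\big\||A|G\big\|\big(\cD(G)^{1/2}+\|G\|\big)$. Then, for every $\eta\in(0,1]$,
\[
|\la\cL G,G\ra|\le C\Phi(G),\qquad \Phi(G)\le\eta\,\cD(G)+\gamma_\eta(t)\|G\|^2 ,
\]
where $\gamma_\eta=1+C\eta^{-\frac{1+\vartheta}{1-\vartheta}}\|A(t)\|_{L^p}^{2/(1-\vartheta)}$ and $\vartheta=d/p$. By \eqref{pq}, $\gamma_\eta\in L^1(0,T)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{tech}(iv) to $x\mapsto G(x,x+z)$ and integrate in $z$. This gives
\begin{equation}\label{GN}
\big\||A|G\big\|\le C\|A\|_{L^p}\|G\|^{1-\vartheta}\big(\|\delta G\|+\|G\|\big)^\vartheta ,
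\end{equation}
and the second inequality follows by Young's inequality.

For the first one, the term with $A_0$ is immediate. For $j\ge1$ write $\partial_{x_j}=\delta_j-\partial_{y_j}$. The part with $\delta_j$ is bounded by $C\Phi(G)$. Since $S_j$ is symmetric and does not depend on $y$, we have $\la S_j\partial_{y_j}G,G\ra=0$. By \eqref{S}, what remains is
\[
\la B_j\partial_{y_j}G,G\ra=\sum_{\alpha\neq\beta}\sum_{\kappa}\la B_j^{\alpha\beta}\partial_{y_j}G^{\beta\kappa},G^{\alpha\kappa}\ra .
\]
If $\kappa\ne\beta$, the derivative falls on an off-diagonal block and is controlled by $\cD(G)^{1/2}$. If $\kappa=\beta$, we integrate by parts in $y$ and move it to the off-diagonal block $G^{\alpha\beta}$.
\end{proof}

\begin{lemma}\label{lem:schatten}
Let $u^N=\Pi_Nu^N$ solve $\dd_\sigma u^N+\Pi_N\cL u^N\dd t=0$ with $u^N(0)=\Pi_Nu_0$. Uniformly in $N$ and $t\le T$,
\begin{equation}\label{gal}
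\E\|u^N(t)\|_{H^s}^2\le C_s\|u_0\|_{H^1}^2,\qquad
\E\la\partial_ju^N(t),f\ra^2\le C\|u_0\|_{H^1}^2\|f\|^2
\end{equation}
for all $s<1$, $j=0,\dots,d$, and deterministic $f\in L^2$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (the equation for the covariance). Let $Jv=(\partial_iv)_{i=0}^d$. We put each $\partial_iv^l$ in the group of $v^l$, so that the noise acts on $Jv$ in the same way as on $v$. Let $V=J\Pi_NL^2$ with the $L^2$ product; it is finite dimensional and invariant under the $X_\nu$. Define $L$ on $V$ by $LJv=J\Pi_N\cL v$. By It\^o's formula, the nonnegative operator $\rho=\E[Ju^N\otimes Ju^N]$ on $V$ satisfies
\begin{equation}\label{lind}
\rho'=-L\rho-\rho L^*+\frac{\sigma^2}2\sum_\nu[X_\nu,[X_\nu,\rho]] .
\end{equation}

For $e\in V$ we have
\[
\la Le,e\ra=\la\cL e,e\ra-\sum_{k=1}^d\big(\la M_k\partial_ke,e\ra+\la M_ke,\partial_ke\ra\big).
\]
Here $\cL$ acts on each $e_i$ separately, and $M_ke$ has $k$-th entry $\sum_{j=0}^dA_je_j$ and all other entries zero. For smooth coefficients this is the Leibniz rule followed by an integration by parts. Both sides are continuous in $A\in L^1$, so it holds in general.

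Let $G$ be a symmetric operator on $V$. Apply the identity to the columns of $G(\cdot,y)$ and integrate in $y$. Since
\[
\la M_k\partial_{y_k}G,G\ra+\la M_kG,\partial_{y_k}G\ra=0 ,
\]
we may replace $\partial_{x_k}$ by $\delta_k$ in the terms containing $M_k$. Lemma \ref{lem:form} then yields
\begin{equation}\label{trL}
|\tr(LG^2)|\le C\Phi(G).
\end{equation}

\textbf{Step 2} (Schatten norms). Fix $r\in(1,2]$ and put $G=\rho^{r/2}$. Let $\mu_a$ be the eigenvalues of $\rho$ and let $(X_\nu)_{ab}$ be the matrix of $X_\nu$ in an orthonormal eigenbasis. From \eqref{lind}, for almost every $t$,
\[
\frac{\dd}{\dd t}\tr\rho^r=-2r\tr(LG^2)-\frac{r\sigma^2}2\sum_{\nu,a,b}(X_\nu)_{ab}^2\,(\mu_a-\mu_b)(\mu_a^{r-1}-\mu_b^{r-1}).
\]
The Cauchy--Schwarz inequality applied to $\int_{\mu_b}^{\mu_a}z^{r/2-1}\dd z$ gives
\[
(\mu_a-\mu_b)(\mu_a^{r-1}-\mu_b^{r-1})\ge\frac{4(r-1)}{r^2}\big(\mu_a^{r/2}-\mu_b^{r/2}\big)^2 .
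\]
Using \eqref{trL}, and then Lemma \ref{lem:form} with $\eta$ a small multiple of $r-1$, we obtain
\[
\frac{\dd}{\dd t}\tr\rho^r\le C\Phi(G)-(r-1)\sigma^2\cD(G)\le C\gamma_\eta\tr\rho^r .
\]
At time zero $\rho$ has rank one. Hence
\begin{equation}\label{Sr}
\big(\tr\rho(t)^r\big)^{1/r}\le\exp\Big(C\int_0^T\gamma_\eta\,\dd t\Big)\|u_0\|_{H^1}^2 .
\end{equation}

\textbf{Step 3} (conclusion). The left side of \eqref{Sr} dominates the operator norm of $\rho$, which gives the second bound in \eqref{gal}. It also dominates the $\ell^r$ norm of the diagonal of $\rho$ in any orthonormal basis. In the basis obtained by normalizing the $J\varphi_a$, the diagonal is $(1+|\xi_a|^2)\,\E\la u^N,\varphi_a\ra^2$. By H\"older's inequality, with $r'$ conjugate to $r$,
\[
\E\|u^N\|_{H^s}^2\le\Big(\sum_a(1+|\xi_a|^2)^{-(1-s)r'}\Big)^{1/r'}(\tr\rho^r)^{1/r}.
\]
For $r'=\max\{2,\frac{d+1}{2(1-s)}\}$ the first factor is bounded by a constant depending only on $d$ and $m$.
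\end{proof}

\section{Existence of Solutions}\label{sec:ex}

\begin{definition}
In the setting of Theorem \ref{thmA}, a local solution is an adapted process $u$, together with stopping times $\tau_k\uparrow\tau'$, such that for each $k$ we have $u\in C([0,\tau_k];H^s)$ and $\dd_\sigma u=\cN(u)\,\dd t$ on $[0,\tau_k]$, with $u(0)=u_0$. It is maximal if it extends every local solution.
\end{definition}

\begin{theorem}\label{exA}
Under the assumptions of Theorem \ref{thmA} there is a local solution on an interval $[0,\tau^*)$ such that, almost surely, $\tau^*>0$ and $\|u\|_{W^{1,\infty}}$ is unbounded on $[0,\tau^*)$ if $\tau^*<\infty$.
\end{theorem}

\begin{proof}
\textbf{Step 1} (approximation). For $l\ge1$ let $u_l$ solve the finite dimensional equation
\[
\dd_\sigma u_l=\Pi_{2^l}\cN(u_l)\,\dd t,\qquad u_l(0)=\Pi_{2^l}u_0,
\]
up to its explosion time. Write $|v|_t=\sup_{[0,t]}\|v\|_{H^{s'}}$, with the value $\infty$ from the explosion on. Fix integers $R,T$ and let $\theta_l=T\wedge\inf\{t:|u_l|_t\ge R\}$.

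Before $\theta_l$ we have $\|\cN(u_l)\|_{H^{s'-1}}\le C_R$, and $H^{s'-1}\subset L^\infty$. So Lemma \ref{lem:nl} applies, with $\kappa=C2^{-l(s'-1)}$, and gives
\begin{equation}\label{ul}
\E\sup_{t\le\theta_l}\|u_l\|^2_{H^s}\le C,\qquad
\E\sup_{t\le\theta_l\wedge\theta_{l+1}}\|u_{l+1}-u_l\|^2\le C2^{-2l(s'-1)} .
\end{equation}
By interpolation, $\E|u_{l+1}-u_l|^2_{\theta_l\wedge\theta_{l+1}}\le C2^{-4\varepsilon l}$ for some $\varepsilon>0$. By the Borel--Cantelli lemma, almost surely, for every $R,T$ there is $l_0$ such that
\[
|u_{l+1}-u_l|_{\theta_l\wedge\theta_{l+1}}\le2^{-\varepsilon l}\quad(l\ge l_0),\qquad\sum_{l\ge l_0}2^{-\varepsilon l}<1 .
\]
This has the following consequence.

\medskip\noindent
$(*)$ If $t\le T$ and $|u_k|_t\le R-1$ for one $k\ge l_0$, then $|u_l-u_k|_t<1$ for all $l\ge l_0$, and $(u_l)$ converges in $C([0,t];H^{s'})$.
\medskip

Indeed, pass from $k$ to $l$ through consecutive indices. At each passage the new approximation has norm less than $R$ up to the minimum of $t$ and its own stopping time. So this stopping time is at least $t$, and the bound on the increment holds on all of $[0,t]$.

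\textbf{Step 2} (the limit). Define the stopping time
\[
\tau^*=\sup\{t\ge0:\ \liminf_l|u_l|_t<\infty\}.
\]
Take $R>\|u_0\|_{H^s}+2$. Since $u_{l_0}$ is continuous, $(*)$ shows that $\tau^*>0$. It also shows that $u_l$ converges in $H^{s'}$, locally uniformly on $[0,\tau^*)$, to an adapted process $u$.

We claim that $\|u\|_{H^{s'}}$ is unbounded on $[0,\tau^*)$ if $\tau^*<\infty$. Otherwise choose $T>\tau^*$ and $R$ with $\|u\|_{H^{s'}}\le R-3$ on $[0,\tau^*)$. For each $t<\tau^*$, some $k\ge l_0$ has $|u_k|_t\le R-5/2$, so $|u_{l_0}|_t\le R-3/2$ by $(*)$. Then $u_{l_0}$ has not exploded by time $\tau^*$, and $|u_{l_0}|_{t'}\le R-1$ for some $t'\in(\tau^*,T]$. By $(*)$ this contradicts the definition of $\tau^*$.

Consequently the times $\tau_k=k\wedge\inf\{t<\tau^*:\|u(t)\|_{H^{s'}}\ge k\}$ are less than $\tau^*$ and increase to it. On $[0,\tau_k]$ we pass to the limit in the equation for each Fourier coefficient, and get $\dd_\sigma u=\cN(u)\,\dd t$. By \eqref{ul} and Fatou's lemma, $\liminf_l\sup_{t\le\theta_l}\|u_l\|_{H^s}<\infty$ almost surely, for all $R,T$. Hence $u$ is bounded in $H^s$ on $[0,\tau_k]$. By Lemma \ref{lem:nl} it is continuous in $H^s$.

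\textbf{Step 3} (continuation). When $\Pi$ is the identity, $\|\cN(u)\|_\infty$ is controlled by $\|u\|_{W^{1,\infty}}$. Let $\tau$ be the first time at which $\|u\|_{W^{1,\infty}}\ge R$. Then \eqref{Hs} holds on $[0,\tau\wedge\tau_k\wedge T]$, with a constant independent of $k$. So $u$ is almost surely bounded in $H^s$ on $[0,\tau\wedge\tau^*\wedge T)$. By the claim in Step 2, $\tau<\tau^*$ on $\{\tau^*\le T\}$. Since $R$ and $T$ are arbitrary, the proof is complete.
\end{proof}

In the linear problem $\nabla u$ need not be a function. The product $A_j\partial_ju$ nevertheless makes sense, because $A_j$ is deterministic.

\begin{definition}\label{def:wd}
In the setting of Theorem \ref{thmB}, a weakly differentiable solution is a progressively measurable $L^2$-valued process $u$ such that
\begin{enumerate}
\item $\sup_{t\le T}\E\|u(t)\|^2<\infty$;
\item for some $C$, $\E\la u(t),\partial_j\varphi\ra^2\le C\|\varphi\|^2$ for all $t$, $j$ and smooth $\varphi$;
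\item for every smooth $\varphi$ and every $t$, almost surely,
\begin{align*}
\la u(t),\varphi\ra&+\sum_{j=0}^d\int_0^t\la\partial_ju,A_j^T\varphi\ra\,\dd t'\\
&=\la u_0,\varphi\ra+\sigma\sum_\nu\int_0^t\la u,X_\nu\varphi\ra\,\dd W^\nu+\frac{\sigma^2}2\int_0^t\la u,\Delta\varphi\ra\,\dd t' .
\end{align*}
\end{enumerate}
\end{definition}

\begin{remark}
By property 2, for a deterministic $f\in L^2([0,T]\times\T^d)$ the processes $\la\partial_ju,\Pi_Nf\ra$ converge in $L^2(\Omega\times[0,T])$. The limit is what we denote by $\la\partial_ju,f\ra$. Since $p,q\ge2$, this applies to $f=A_j^T\varphi$. If $u$ is bounded in $L^2(\Omega;H^1)$, property 2 is automatic and property 3 is the usual weak formulation.
\end{remark}

\begin{theorem}\label{exB}
Under the assumptions of Theorem \ref{thmB} there is a weakly differentiable solution satisfying both bounds in \eqref{gal}.
\end{theorem}

\begin{proof}
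By Lemma \ref{lem:schatten}, a subsequence of $u^N$ converges weakly in $L^2(\Omega\times[0,T];L^2)$ to a progressively measurable $u$. The bounds \eqref{gal} pass to the limit for almost every $t$.

Let $f=A_j^T\varphi_a$. For fixed $M$, the processes $\la\partial_ju^N,\Pi_Mf\ra$ converge weakly in $L^2(\Omega\times[0,T])$. By \eqref{gal}, the contribution of $f-\Pi_Mf$ is small for large $M$, uniformly in $N$. Hence $\la\partial_ju^N,f\ra$ converges weakly to $\la\partial_ju,f\ra$.

Lebesgue and It\^o integrals are bounded linear maps, so they preserve weak convergence. Therefore, for every $t$, $\la u^N(t),\varphi_a\ra$ converges weakly in $L^2(\Omega)$ to the value at $t$ of the continuous adapted process $c_a$ prescribed by property 3. Moreover $c_a=\la u,\varphi_a\ra$ almost everywhere. We take the version $u=\sum_ac_a\varphi_a$. By lower semicontinuity it satisfies \eqref{gal} for every $t$. Property 3 extends from the $\varphi_a$ to all smooth $\varphi$ by density.
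\end{proof}

\section{Uniqueness and Stability}\label{sec:un}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $u$ be the solution of Theorem \ref{exA} and let $u'$ be a local solution on $[0,\tau')$ with the same datum. Apply \eqref{diff} with $\Pi=\Pi'$ the identity and $\kappa=0$, stopping when one of the $W^{1,\infty}$ norms reaches $R$. Letting $R\to\infty$ we get $u=u'$ on $[0,\tau^*\wedge\tau')$. Since $u$ is unbounded in $W^{1,\infty}$ near a finite $\tau^*$, we must have $\tau'\le\tau^*$. So $u$ is the unique maximal solution. The bounds \eqref{estA} are \eqref{Hs} and \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Existence and \eqref{estB} are contained in Theorem \ref{exB}. Let $u$ and $u'$ be weakly differentiable solutions with the same datum, for coefficients $A$ and $A'$. Set $v=u-u'$ and
\[
Q=\E[v(x)\otimes v(y)],\qquad Q'=\E[u'(x)\otimes v(y)] .
\]

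\textbf{Step 1} (regularity of the kernels). By property 2 and the Cauchy--Schwarz inequality,
\[
\big|\E\big[\la\partial_ju',\varphi\ra\la v,\varphi_b\ra\big]\big|^2\le C\|\varphi\|^2\,\E\la v,\varphi_b\ra^2 .
\]
Take the supremum over $\|\varphi\|\le1$ and sum over $b$. This gives $\|\partial_{x_j}Q'\|^2\le C\,\E\|v\|^2$. The same argument applies to $Q$. Since $Q$ is symmetric, it is bounded in $H^1(\T^d\times\T^d)$, uniformly in time.

\textbf{Step 2} (energy estimate). Apply It\^o's formula to the products $\la v,\varphi_a\ra\la v,\varphi_b\ra$. The stochastic integrals have mean zero, because by properties 1--3 each factor has a square integrable supremum. For $Q_N=\Pi_NQ\Pi_N$ we obtain
\[
\|Q_N(t)\|^2+\sigma^2\int_0^t\cD(Q_N)\,\dd t'=-4\int_0^t\la\cL Q+(\cL-\cL')Q',Q_N\ra\,\dd t' .
\]
By Step 1, $Q_N\to Q$ in $H^1$, boundedly in time. By \eqref{GN} we may let $N\to\infty$. The same inequality gives
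\[
|\la(\cL-\cL')Q',Q\ra|\le C\|A-A'\|_{L^p}.
\]
The term $\la\cL Q,Q\ra$ is estimated by Lemma \ref{lem:form}, with $\eta$ small enough to be absorbed by the dissipation. Gronwall's lemma yields
\[
\sup_{t\le T}\|Q(t)\|^2\le C\int_0^T\|A-A'\|_{L^p}\,\dd t .
\]

\textbf{Step 3} (conclusion). For every $a$ we have $\E\la v(t),\varphi_a\ra^2\le\|Q(t)\|$. If $A=A'$, this proves uniqueness. If $A'\to A$ in $L^q_p$, the constants stay bounded by Theorem \ref{exB}. Then each Fourier coefficient of $v$ tends to zero in $L^2(\Omega)$, uniformly in time. The high frequencies are uniformly small by \eqref{estB} with an exponent between $s$ and $1$. Hence $\sup_t\E\|v(t)\|_{H^s}^2\to0$.
\end{proof}

\section{Appendix: Technical Lemmas}

The following facts are classical. Part (i) is the Coifman--Meyer theorem \cite{CM,GT}, transferred to the torus by \cite{FS}. Part (ii) consists of the Kato--Ponce \cite{KP} and Moser estimates; see \cite{Tay}. Parts (iii) and (iv) are the Friedrichs lemma and the Gagliardo--Nirenberg inequality.

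\begin{lemma}\label{tech}
\begin{itemize}
\item[(i)] Let $\mathfrak m$ be smooth on $\R^d\times\R^d$, with $|\partial^\beta\mathfrak m(\zeta)|\le C_\beta|\zeta|^{-|\beta|}$ for all $\beta$. Then
\[
\Big\|\sum_{\xi,\eta\in\Z^d}\mathfrak m(\xi,\eta)\hat v(\xi)\hat z(\eta)e^{i(\xi+\eta)\cdot x}\Big\|_{L^1}\le C\|v\|\|z\| ,
\]
where $C$ depends only on $d$ and finitely many $C_\beta$.
\item[(ii)] For $s\ge1$,
\[
\|[\Lambda^s,a]v\|\le C\big(\|\nabla a\|_\infty\|v\|_{H^{s-1}}+\|a\|_{H^s}\|v\|_\infty\big).
\]
For $s>0$ and smooth $F$, $\|F(u)\|_{H^s}\le C(\|u\|_\infty)(1+\|u\|_{H^s})$.
\item[(iii)] Let $J_\varepsilon$ have symbol $\chi(\varepsilon\xi)$, with $\chi\in C_c^\infty$ real and even, and $\chi(0)=1$. If $a$ is Lipschitz and $w\in L^2$, then $\|[a,J_\varepsilon]\partial_jw\|$ is at most $C\|a\|_{W^{1,\infty}}\|w\|$ and tends to zero as $\varepsilon\to0$.
\item[(iv)] If $p\ge2$ and $p>d$, then $\|av\|\le C\|a\|_{L^p}\|v\|^{1-d/p}\|v\|_{H^1}^{d/p}$.
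\end{itemize}
\end{lemma}

\section{Appendix: The Loss of Derivatives}\label{sec:loss}

\begin{theorem}
Let $\sigma=T=1$, and consider all coefficients satisfying \eqref{S} and $|A_j|\le1$. For $0\le s<1$ let $C_s$ be the best constant in \eqref{estB} valid for all of them. Then $C_s\le e^{C/(1-s)}$. If $d=3$, $m=4$ and $n=1$, there is $c>0$ such that $C_s\ge e^{c/(1-s)}$ for $s$ close to $1$.
\end{theorem}

The example repeatedly aligns the solution with the direction in which the coefficient amplifies it. The noise spoils the alignment, and we restore it by storing the disorder in a binary digit of the frequency. The idea is that of Maxwell's demon with a finite memory \cite{Ben}.

\medskip
\begin{proof}
For the upper bound take $p=\infty$ in Lemma \ref{lem:form}. Then $\gamma_\eta\le C/(r-1)\le C/(1-s)$ in \eqref{Sr}. We prove the lower bound.

\textbf{Step 1} (reduction). Identify $\R^4$ with $\mathbb C^2$, so that Hermitian matrices become symmetric. Take $A_0=0$, coefficients independent of $x_3$, and $A_3=V/N$. Look for
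\[
u=e^{iN(x_3-W^3_t)}\phi(t,x_1,x_2),\qquad\phi(0)=(1,0),
\]
where $W^3$ now denotes the third coordinate of the Brownian motion. Then $\phi$ solves \eqref{sys} on $\T^2$ with coefficients $A_1,A_2$ and $F=-iV\phi$. We may choose any Hermitian $V$ with $|V|\le N$.

Let $k$ be a large even integer, and put $K=k^2/2$, $\varepsilon=2^{-6K}$, $N=2^{7K}$. If $U(x)$ is Hermitian and $U^2=I$, a \emph{pulse} $U$ means $V=\pi U/(2\varepsilon)$ and $A_1=A_2=0$ for a time $\varepsilon$. The corresponding \emph{ideal pulse} is the translation by the noise over that time, followed by multiplication by $-iU$. By Duhamel's formula in the frame moving with the noise, the two propagators differ in operator norm by at most $C\|\nabla U\|_\infty$ times the oscillation of $W$ during the pulse.

\textbf{Step 2} (the cycles). For $l=1,\dots,K$ put $M_l=2^{2K-l}$ and $\zeta_l=-(M_1+\dots+M_l)$, with $\zeta_0=0$. The $l$-th cycle has four stages, in which the coefficients not mentioned vanish:
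\begin{itemize}
\item[(a)] the pulse $\begin{pmatrix}\cos(kx_1/2)&\sin(kx_1/2)\\ \sin(kx_1/2)&-\cos(kx_1/2)\end{pmatrix}$;
\item[(b)] $A_1=\sin(kx_1)\operatorname{diag}(1,-1)$ for a time $k^{-2}$;
\item[(c)] the pulse $\begin{pmatrix}0&e^{-iM_lx_2}\\ e^{iM_lx_2}&0\end{pmatrix}$;
\item[(d)] $A_2=P$ and $V=-\zeta_lP$ for a time $\pi/(2M_l)$, where $P$ is the orthogonal projection on $(1,-1)$.
\end{itemize}
The total time is less than $1$, and afterwards all coefficients vanish. Until Step 4 we use ideal pulses.

We claim that at the start of the $l$-th cycle $\phi_2=0$ and the frequencies of $\phi$ in $x_2$ lie in $\zeta_{l-1}+4M_l\Z$. This is clear for $l=1$. Stages (a) and (b) do not change these frequencies. After (c), those of $\phi_1$ lie in $\zeta_l+4M_l\Z$ and those of $\phi_2$ lie in $\zeta_l+2M_l+4M_l\Z$. Up to the translation by the noise, stage (d) multiplies the mode $\xi_2$ by
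\[
\exp\big(-i\pi(\xi_2-\zeta_l)P/(2M_l)\big).
\]
This is the identity on the first set of frequencies. On the second it is $I-2P$, which exchanges the two components. Since $2M_l=4M_{l+1}$, the claim follows.

\textbf{Step 3} (growth). Let $e(x_1)=\E\int|\phi|^2\dd x_2$. Stages (a), (c) and (d) only convolve $e$ with a Gaussian. By Step 2, at the end of (a) the two components carry the densities $e_\pm=\frac12(1\pm\cos kx_1)\,e$. During (b) these solve
\[
\partial_te_\pm\pm\sin(kx_1)\,\partial_1e_\pm=\tfrac12\partial_1^2e_\pm .
\]
In the variables $y=kx_1$ and $\theta=k^2t\in[0,1]$, the adjoint equation is
\[
\partial_\theta\psi=\tfrac12\partial_y^2\psi\pm k^{-1}\partial_y(\psi\sin y).
\]
Expanding in $1/k$, its solution at $\theta=1$ with datum $1$ is $1\pm\kappa k^{-1}\cos y+O(k^{-2})$, where $\kappa=2(1-e^{-1/2})$. Hence (b) changes $\int e$ into
\[
\int e\,\big(1+\kappa k^{-1}\cos^2(kx_1)+O(k^{-2})\big)\,\dd x_1 .
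\]
With datum any translate of $\cos^2y$, the adjoint solution at $\theta=1$ is at least $1/3$ for large $k$. Therefore $\int e\cos^2(kx_1)\ge\frac14\int e$ at the start of the next stage (b). This also holds in the first cycle, where $e$ is constant. So each cycle multiplies $\int e$ by at least $1+\kappa/(8k)$, and $\E\|\phi(1)\|^2\ge e^{ck}\|\phi(0)\|^2$.

\textbf{Step 4} (true pulses). All stages are unitary except (b), during which $\frac{\dd}{\dd t}\|\phi\|^2\le k\|\phi\|^2$. Replacing the $2K$ ideal pulses by true ones, one at a time, changes $\phi(1)$ in $L^2(\Omega;L^2)$ by at most
\[
CKe^{k/2}2^{2K}\sqrt\varepsilon\,\|\phi(0)\| ,
\]
which tends to zero as $k\to\infty$. So the bound of Step 3 persists with a smaller $c$. Also $|V|\le N$ throughout.

The solution $u$ has frequency $N$ in $x_3$, and $1+N^2\le e^{6k^2}$. Thus
\[
\E\|u(1)\|_{H^s}^2\ge\exp\big(ck-6(1-s)k^2\big)\|u_0\|_{H^1}^2 .
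\]
It remains to take $k$ close to $c/(12(1-s))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACW} L. Arnold, H. Crauel, V. Wihstutz, \textit{Stabilization of linear systems by noise}, SIAM J. Control Optim. 21 (1983) 451--461.

\bibitem{BFGM} L. Beck, F. Flandoli, M. Gubinelli, M. Maurelli, \textit{Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness}, Electron. J. Probab. 24 (2019), no. 136.

\bibitem{Ben} C.H. Bennett, \textit{The thermodynamics of computation---a review}, Internat. J. Theoret. Phys. 21 (1982) 905--940.

\bibitem{BL} E. Bernardi, A. Lanconelli, \textit{Regularization by noise for Gevrey well-posedness of a weakly hyperbolic operator}, preprint.

\bibitem{CG} K. Chouk, M. Gubinelli, \textit{Nonlinear PDEs with modulated dispersion I: nonlinear Schr\"odinger equations}, Comm. Partial Differential Equations 40 (2015) 2047--2081.

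\bibitem{CoM} M. Coghi, M. Maurelli, \textit{Existence and uniqueness by Kraichnan noise for 2D Euler equations with unbounded vorticity}, arXiv:2308.03216.

\bibitem{CM} R.R. Coifman, Y. Meyer, \textit{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque 57 (1978).

\bibitem{CDS} F. Colombini, E. De Giorgi, S. Spagnolo, \textit{Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps}, Ann. Scuola Norm. Sup. Pisa 6 (1979) 511--559.

\bibitem{FS} D. Fan, S. Sato, \textit{Transference on certain multilinear multiplier operators}, J. Aust. Math. Soc. 70 (2001) 37--55.

\bibitem{FF} E. Fedrizzi, F. Flandoli, \textit{Noise prevents singularities in linear transport equations}, J. Funct. Anal. 264 (2013) 1329--1354.

\bibitem{FGP} F. Flandoli, M. Gubinelli, E. Priola, \textit{Well-posedness of the transport equation by stochastic perturbation}, Invent. Math. 180 (2010) 1--53.

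\bibitem{FL} F. Flandoli, D. Luo, \textit{High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations}, Probab. Theory Related Fields 180 (2021) 309--363.

\bibitem{FMN} F. Flandoli, M. Maurelli, M. Neklyudov, \textit{Noise prevents infinite stretching of the passive field in a stochastic vector advection equation}, J. Math. Fluid Mech. 16 (2014) 805--822.

\bibitem{GM} B. Gess, M. Maurelli, \textit{Well-posedness by noise for scalar conservation laws}, Comm. Partial Differential Equations 43 (2018) 1702--1736.

\bibitem{GT} L. Grafakos, R.H. Torres, \textit{Multilinear Calder\'on--Zygmund theory}, Adv. Math. 165 (2002) 124--164.

\bibitem{HLL} R. Hu, Q. Lin, R. Liu, \textit{Regularization by noise for the inviscid primitive equations}, preprint.

\bibitem{Kato} T. Kato, \textit{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. 58 (1975) 181--205.

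\bibitem{KP} T. Kato, G. Ponce, \textit{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988) 891--907.

\bibitem{Kim} J.U. Kim, \textit{On the stochastic quasi-linear symmetric hyperbolic system}, J. Differential Equations 250 (2011) 1650--1684.

\bibitem{Lax} P.D. Lax, \textit{Asymptotic solutions of oscillatory initial value problems}, Duke Math. J. 24 (1957) 627--646.

\bibitem{LNT} N. Lerner, T. Nguyen, B. Texier, \textit{The onset of instability in first-order systems}, J. Eur. Math. Soc. 20 (2018) 1303--1373.

\bibitem{Met} G. M\'etivier, \textit{Remarks on the well-posedness of the nonlinear Cauchy problem}, Contemp. Math. 368 (2005) 337--356.

\bibitem{Miz} S. Mizohata, \textit{Some remarks on the Cauchy problem}, J. Math. Kyoto Univ. 1 (1961) 109--127.

\bibitem{OZ} R. Olkiewicz, B. Zegarlinski, \textit{Hypercontractivity in noncommutative $L_p$ spaces}, J. Funct. Anal. 161 (1999) 246--285.

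\bibitem{Ovs} L.V. Ovsyannikov, \textit{Two-layer ``shallow water'' model}, J. Appl. Mech. Tech. Phys. 20 (1979) 127--135.

\bibitem{Sh} J. Shatah, \textit{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985) 685--696.

\bibitem{Tay} M.E. Taylor, \textit{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, Boston (1991).

\bibitem{Zv} A.K. Zvonkin, \textit{A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR Sb. 22 (1974) 129--149.

\end{thebibliography}
\end{document}
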